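\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Dd}{\mathbb D}
\newcommand{\pd}{\partial}
\newcommand{\pa}{\bar\partial}
\newcommand{\Qa}{\overline{Q}{}}
\newcommand{\Bn}{B^\circ}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Splitting of Landau levels]{On the Splitting of Landau Levels under Perturbations of Variable Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau Hamiltonian is perturbed by smooth compactly supported magnetic and electric fields, with no sign condition. We determine exactly when a Landau level splits into infinitely many eigenvalues. When it does, at least $c\ln|\ln\lambda|$ of them lie at distance greater than $\lambda$ from the level. This order is optimal, so the asymptotics known in the sign-definite case fails in general.
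\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the eigenvalues that split off a Landau level when a constant magnetic field in the plane is perturbed by smooth compactly supported magnetic and electric fields of arbitrary sign.

Each Landau level is an eigenvalue of infinite multiplicity, and the perturbation replaces it by a cluster of eigenvalues. Let $N(\lambda)$ be the number of those whose distance from the level exceeds $\lambda$. For an electric potential of constant sign, Raikov and Warzel \cite{RW} and Melgaard and Rozenblum \cite{MR} proved that $N(\lambda)$ is asymptotic to $\Xi(\lambda)=|\ln\lambda|/\ln|\ln\lambda|$. Filonov and Pushnitski \cite{FP} found a further term, which involves the logarithmic capacity of the support.

Magnetic perturbations were treated by Rozenblum and Tashchiyan \cite{RT}. They bounded the number of eigenvalues on each side of the level by $(1+o(1))\Xi(\lambda)$.\footnote{The arXiv version of \cite{RT} has an extra factor $1/2$ in $\Xi$. We use the normalization of \cite{RW,PR}.} Their lower estimate, and hence their asymptotic formula, requires the positivity of an effective potential built from approximate eigenfunctions.

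Much less is known without positivity. By Luecking's theorem \cite{Lu}, a Toeplitz operator with a nonzero bounded compactly supported symbol has infinite rank; see \cite{R1} for the consequences at higher Landau levels. This gives no rate. Pushnitski and Rozenblum \cite{PR} studied symbols with well separated positive and negative parts, and Rozenblum \cite{R2} studied radial symbols. In these cases the singular numbers decay essentially as for a positive symbol. Related results for the Landau--Dirac operator are due to Bruneau and Miranda \cite{BM}. It is natural to expect that $N(\lambda)$ is of order $\Xi(\lambda)$ whenever the cluster is infinite.

We show that this is false and find the correct general lower estimate. With the $q$-th level we associate an explicit nonlinear effective potential $W_q$. If it vanishes identically, the cluster is finite (Theorem~\ref{T:finite}). In all other cases $N(\lambda)\ge c\ln|\ln\lambda|$ for small $\lambda$ (Theorem~\ref{T:lower}). No sign or smallness condition is needed. The estimate cannot be improved by any factor tending to infinity (Theorem~\ref{T:sharp}). When $W_q$ has constant sign and a nondegeneracy condition holds, we recover the usual asymptotics together with the capacity term (Theorem~\ref{T:asymp}).

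The potential $W_q$ comes from the classical Laplace transformations. Novikov and Veselov \cite{NV} used them to construct infinitely degenerate eigenvalues of periodic magnetic operators. Danilov \cite{Da} showed, for a constant field, that a nonsingular terminating chain makes a Landau level such an eigenvalue. For the lower estimate we use holomorphic phases with critical points, an idea taken from Bukhgeim's work on inverse problems \cite{Bu}. Here the number of critical points grows as $\lambda\to0$, and a crowd of them forces a polynomial to have too many zeros. Compactly supported solutions of the $\pa$-equation were used for the finite rank problem in \cite{AR}.

Section~\ref{S:op} introduces the operators and the effective potential. Section~\ref{S:approx} deals with approximate eigenfunctions. In Section~\ref{S:toep} we construct Toeplitz operators with abnormally small singular numbers. The main theorems are in Section~\ref{S:eig}, and Section~\ref{S:tech} contains the proofs of three technical lemmas.

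Our examples use both a magnetic and an electric perturbation, and their counting function is shown to be small along a sequence of values of $\lambda$. We do not decide whether the lower estimate is optimal among purely electric perturbations, or whether $\limsup N/\Xi>0$ for every infinite cluster.

\section{Magnetic operators and Laplace transformations}\label{S:op}

We identify the plane with $\C$ and put $\Dd_r=\{|z|<r\}$. The Cauchy transforms with kernels $1/(\pi z)$ and $1/(\pi\bar z)$ are denoted by $\Cc$ and $\overline\Cc$; they are right inverses of $\pa$ and $\pd$. For a compact operator $T$, $n(\lambda;T)$ is the number of its singular numbers $s_j(T)$ exceeding $\lambda$.

Let $\Bn>0$, let $b,V\in C_0^\infty(\C)$ be real, and put $B=\Bn+b$. After a dilation we may assume that $b$ and $V$ are supported in $\Dd_1$. Let $\Psi$ be the sum of $\Bn|z|^2/4$ and the logarithmic potential of $b$, so that $\Delta\Psi=B$. Set
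\[
Q=-2ie^{-\Psi}\pa e^{\Psi},\qquad \Qa=Q^*=-2ie^{\Psi}\pd e^{-\Psi},\qquad H=\Qa Q+V.
\]
Then $[Q,\Qa]=2B$, and $H$ is one component of the Pauli operator. Up to additive constants, the Schr\"odinger operator and the other component are obtained by replacing $V$ with $V+b$ and $V+2b$. So it suffices to study $H$.

We use the following facts from \cite[Section 2 and Lemma 3.2]{RT}. The essential spectrum of $H$ consists of the points $2q\Bn$, $q=0,1,\dots$. The kernel $\Hc_0$ of $Q$ consists of the square integrable functions $e^{-\Psi}f$ with $f$ entire. If $P_0$ is the projection onto $\Hc_0$, then
\begin{equation}\label{gap}
\|g\|\le C\|\Qa g\|,\qquad \|(1-P_0)g\|\le C\|Qg\|.
\end{equation}
Every product of the operators $Q,\Qa$ is bounded on $\Hc_0$ and on the spectral subspace of $H$ for a bounded interval. By local elliptic regularity, differential operators with coefficients in $C_0^\infty$ are compact on these subspaces.

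Fix $q\ge0$ and put $\Lambda=2q\Bn$, $L=H-\Lambda$. Let $N_\pm(\lambda)$ be the number of eigenvalues of $\pm L$ in $(\lambda,\Bn]$, and let $N=N_++N_-$. If $\Pi$ is the spectral projection of $L$ for $[-\Bn,\Bn]$, then $L\Pi$ is compact and $N(\lambda)=n(\lambda;L\Pi)$.

Now we define the effective potential. Put $W_{-1}=\Lambda-V+2B$, $W_0=\Lambda-V$, $\Omega_{-1}=\C$, and for $j\ge0$
\begin{equation}\label{toda}
\begin{gathered}
\Omega_j=\{z\in\Omega_{j-1}:W_j(z)\ne0\},\\
W_{j+1}=2W_j-W_{j-1}+\Delta\ln|W_j|\quad\text{on }\Omega_j.
\end{gathered}
\end{equation}
Outside the supports of $b$ and $V$ we have $W_j=W_j^\circ:=2(q-j)\Bn$ for $j\le q$. The \emph{effective potential} is the function $W_q$ on $\Omega_{q-1}$. It vanishes identically if and only if $\Omega_q=\varnothing$. For $q=0$ it equals $-V$, and for $q=1$
\[
W_1=-V-2b+\Delta\ln|2\Bn-V|.
\]

The recurrence describes Laplace transformations, cf.\ \cite{NV}. Set
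\[
\rho_0=e^{-2\Psi},\quad w_j=-\tfrac14W_j\rho_j,\quad \rho_{j+1}=w_j,\quad
\Lc_jF=\pd(\rho_j\pa F)-w_jF.
\]
Then $L(e^{-\Psi}F)=-4e^{\Psi}\Lc_0F$, and \eqref{toda} takes the equivalent forms
\begin{equation}\label{toda2}
W_{j+1}=W_j+\Delta\ln|w_j|,\qquad w_{j+1}=w_j^2/\rho_j-w_j\,\pd\pa\ln|w_j|.
\end{equation}
On $\Omega_j$ put $D_jF=w_j^{-1}\pd(w_jF)$ and $E_jF=\rho_jw_j^{-1}\pa F$. By \eqref{toda2},
\begin{equation}\label{fact}
\Lc_j=w_j(D_jE_j-1),\qquad \Lc_{j+1}=w_j^2\rho_j^{-1}(E_jD_j-1).
\end{equation}
Thus $E_j$ and $D_j$ are mutually inverse maps between the solutions of $\Lc_jF=0$ and of $\Lc_{j+1}F=0$. Outside the supports,
\begin{equation}\label{outside}
(-2i)^qe^{-\Psi}D_0\cdots D_{q-1}f=\Qa^q(e^{-\Psi}f).
\end{equation}

The formula for $W_1$ shows that a nonzero perturbation may have zero effective potential. This does not happen for purely electric or purely magnetic perturbations, apart from the zero modes of $\Qa Q$.

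\begin{proposition}\label{P:pure}
Let $(b,V)\ne(0,0)$, and let $b=0$ or $V=\alpha b$ with a constant $\alpha$. If $q=0$, assume also that $V\not\equiv0$. Then $\Omega_q\ne\varnothing$.
\end{proposition}

\begin{proof}
The case $q=0$ is clear. Let $q\ge1$ and suppose that $W_q=0$ on $\Omega_{q-1}$. On the unbounded component $O$ of $\Omega_{q-1}$ consider the vector $y$ with entries $y_j=\ln(W_j/W_j^\circ)$, $0\le j<q$. Either $y_0\equiv0$, or $W_{-1}-W_{-1}^\circ$ is a constant multiple of $W_0-W_0^\circ$. In both cases \eqref{toda} gives $|\Delta y|\le C|y|$ locally in $O$. By unique continuation, $y=0$ in $O$. By continuity, a boundary point of $O$ would belong to $\Omega_{q-1}$, so $O=\C$. The equalities $W_0=W_0^\circ$ and $W_1=W_1^\circ$ now give $V=b=0$.
\end{proof}

\section{Approximate eigenfunctions}\label{S:approx}

The commutation relation yields
\begin{equation}\label{comm}
Q^qL=\Qa Q^{q+1}+\mathcal V,\qquad
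\mathcal V=Q^qV+2\sum_{j<q}Q^jbQ^{q-j}=\sum_{j\le q}c_jQ^j,
\end{equation}
with $c_j\in C_0^\infty(\Dd_1)$. The next statement is essentially contained in \cite[Section 4]{RT}.

\begin{proposition}\label{P:fred}
The operator $J=P_0Q^q:\Ran\Pi\to\Hc_0$ is Fredholm.
\end{proposition}

\begin{proof}
By \eqref{comm} and its adjoint, $\Qa Q\,Q^q\Pi$ and $L\Qa^qP_0$ are compact. Hence so are $(1-P_0)Q^q\Pi$ and $(1-\Pi)\Qa^qP_0$. Modulo differential operators with compactly supported coefficients,
\[
\Qa^qQ^q=\prod_{j=0}^{q-1}(H-2j\Bn),\qquad Q^q\Qa^q=\prod_{j=1}^q(\Qa Q+2j\Bn).
\]
Therefore $J^*J$ and $JJ^*$ equal $q!(2\Bn)^q$ plus compact operators.
\end{proof}

Our upper estimates rest on the following consequence.

\begin{proposition}\label{P:upper}
Let $\mathcal M\subset\Hc_0$ be a closed subspace of finite codimension. Let $\mathcal K$ be a compact operator from $\mathcal M$ to the Sobolev space $W^{2,2}_0$ of some disk, and put $\mathcal A=\Qa^q+\mathcal K$. Then $N(\lambda)\le n(c\lambda;L\mathcal A)+C$ with $c,C>0$ independent of $\lambda$.
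\end{proposition}

\begin{proof}
The operator $\Pi\mathcal A=J^*+\Pi\mathcal K:\mathcal M\to\Ran\Pi$ is Fredholm. So there is a bounded $\mathcal B$ such that $\Pi\mathcal A\mathcal B-\Pi$ has finite rank. Then $L\Pi$ differs from $\Pi L\mathcal A\mathcal B$ by an operator of finite rank.
\end{proof}

Let $\mathcal E_\lambda$ be the spectral subspace of $L$ for $[-\lambda,\lambda]$. It has codimension $N(\lambda)$ in $\Ran\Pi$. Away from the perturbation, its elements almost satisfy $Q^{q+1}u=0$. Put $\eta=\exp(-|\ln\lambda|^{1/2})$.

\begin{proposition}\label{P:ext}
For small $\lambda$ and $u\in\mathcal E_\lambda$,
\[
\|Q^{q+1}u\|_{L^2(|z|>4)}\le C\eta^2\|u\|.
\]
\end{proposition}

\begin{proof}
Let $\|u\|=1$ and $g=Q^{q+1}u$. Since $Lu\in\Ran\Pi$, we have $\|Q^qLu\|\le C\lambda$. By \eqref{comm}, $\pd(e^{-\Psi}g)=S_0+S_1$, where $S_0$ is uniformly bounded and supported in $\Dd_1$, and $\|e^{\Psi}S_1\|\le C\lambda$. As $\overline\Cc$ maps $L^{4/3}$ to $L^4$, Liouville's theorem gives
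\[
e^{-\Psi}g=G+\overline\Cc S_1,\qquad G=\overline\Cc S_0,\qquad \|\overline\Cc S_1\|_{L^4}\le C\lambda.
\]
The function $G$ is antiholomorphic for $|z|>1$, and $|G|\le C$ for $|z|=2$. Near the circle $|z|=T:=|\ln\lambda|$ we have $e^{-\Psi}\le\lambda$, so the mean value property gives $|G|\le C\lambda$ on this circle. By the three circles theorem, $|G|\le C\lambda^{c/\ln T}\le C\eta^2$ for $3\le|z|\le4$. It remains to apply the first inequality in \eqref{gap} to $\zeta g$, where the smooth function $\zeta$ vanishes in $\Dd_3$ and equals $1$ outside $\Dd_4$.
\end{proof}

\section{Spectrum of Toeplitz-type operators}\label{S:toep}

For a bounded function $\omega$ supported in $\overline\Dd_{1/2}$, let $T_\omega$ be the operator in the Hardy space of $\Dd_1$ with the form $\int f\bar g\,\omega\,dx$. Its matrix entries are the moments $\int z^\alpha\bar z^\beta\omega\,dx$, and $\|T_\omega\|\le C\|\omega\|_{L^1}$. The following lemma is proved in Section~\ref{S:tech}.

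\begin{lemma}\label{L:bump}
For every $\nu$ there are complex functions $\kappa_d$, $d\ge d_0$, supported in $\overline\Dd_{1/2}$, such that, with $C$ independent of $d$,
\[
\int\kappa_d\,dx=1,\qquad \|\kappa_d\|_{C^{\nu+1}}\le C,\qquad
s_{d+1}(T_{\kappa_d})\le C2^{-K},\quad K=\lfloor2^{d/4}\rfloor.
\]
\end{lemma}

Let $\mathcal X$ be the Fr\'echet space of real smooth functions supported in $\overline\Dd_{1/2}$.

\begin{proposition}\label{P:baire}
Let $\gamma(\lambda)\to\infty$ as $\lambda\to0$. For all $\omega$ in a dense $G_\delta$ subset of $\mathcal X$,
\begin{equation}\label{smalln}
\liminf_{\lambda\to0}\frac{n(\lambda^2;T_\omega)}{\gamma(\lambda)\ln|\ln\lambda|}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal O_j$ consist of those $\omega$ for which $s_{n+1}(T_\omega)<\lambda^2$ for some $\lambda<1/j$ and some $n\le j^{-1}\gamma(\lambda)\ln|\ln\lambda|$. This set is open. By Baire's theorem it suffices to approximate a real $\omega_0\in C_0^\infty(\Dd_{1/2})$ in $C^\nu$, for any $\nu$, by elements of $\mathcal O_j$.

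The convolution of $\omega_0$ with $\delta^{-2}\kappa_d(\cdot/\delta)$ tends to $\omega_0$ in $C^\nu$ as $\delta\to0$. For fixed $\delta$, its Riemann sums converge to it in $C^\nu$. Both limits are uniform in $d$. So we can fix $\delta\le1/4$, real numbers $a_i$ and points $x_i\in\Dd_{1/2}$, $1\le i\le I$, such that for all $d$ the function
\[
\omega_d(z)=\operatorname{Re}\sum_{i=1}^Ia_i\,\kappa_d\big((z-x_i)/\delta\big)
\]
is supported in $\Dd_{1/2}$ and is as close to $\omega_0$ in $C^\nu$ as we wish. The maps $f\mapsto f(x_i+\delta\,\cdot)$ are bounded in the Hardy space, and $T_{\bar\kappa}=T_\kappa^*$. Hence $s_{2Id+1}(T_{\omega_d})\le C2^{-K}$. Take $\lambda=2^{-K/3}$ and $n=2Id$. Since $\ln|\ln\lambda|$ is of order $d$, the inequalities defining $\mathcal O_j$ hold for large $d$. They survive a sufficiently fine mollification of $\omega_d$.
\end{proof}

The Fock space is boundedly embedded in the Hardy space. So \eqref{smalln} holds also for the Bargmann--Toeplitz operator with the symbol $\omega e^{\Bn|z|^2/2}$, in contrast to the cases considered in \cite{PR,R2}.

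\section{Perturbed eigenvalues}\label{S:eig}

\subsection{Lower estimate}
Our main estimate requires only that the effective potential be nonzero somewhere.

\begin{theorem}\label{T:lower}
Let $b,V\in C_0^\infty$ be real and $q\ge0$. If $\Omega_q\ne\varnothing$, then
\[
\liminf_{\lambda\to0}\frac{N(\lambda)}{\ln|\ln\lambda|}>0.
\]
\end{theorem}

Fix a disk $U=\{|z-z_0|<2r\}$ with closure in $\Omega_q\subset\Dd_1$. Let $P(z)=(z-z_0)^d-r^d$, with zeros $z_1,\dots,z_d$. We need a lemma, proved in Section~\ref{S:tech}.

\begin{lemma}\label{L:div}
There are constants $C_k$, independent of $d$, with the following properties.
\begin{enumerate}
\item If $S$ is $U$ or $\Dd_8$ and $G\in C^\infty(\overline S)$, then $\|G\|_{C^k(S)}\le C_k^d\|PG\|_{C^{k+1}(S)}$.
\item If $y(z)$ is a polynomial of degree less than $(q+1)d$, then
\[
\|y\|_{C^k(\Dd_8)}\le C_k^d\max_{s}\max_{j\le q}|y^{(j)}(z_s)|.
\]
\end{enumerate}
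\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $\epsilon\in(0,1)$ be chosen later, and let $\lambda$ be small. Put
\[
d=\lfloor\epsilon\ln|\ln\lambda|\rfloor,\quad \tau=\lfloor|\ln\lambda|^{1/4}\rfloor,\quad
\varphi(z)=20^{-d-1}\int_{z_0}^zP,\quad p=(1-\varphi)^\tau.
\]
In $\Dd_{12}$ we have $|\varphi|\le1/2$, so $2^{-\tau}\le|p|\le2^\tau$ there. Let
\[
\sigma=p'/p=-\tau\,20^{-d-1}P/(1-\varphi).
\]
In this proof, $G=O(t)$ on a set means that $\|G\|_{C^k}\le C_k^d\,t$ on that set for every $k$ and small $\lambda$, with $C_k$ independent of $\lambda$ and $\epsilon$. A function is \emph{negligible} if it is $O(\tau^{-l})$ for every $l$. Only finitely many $k$ and $l$ will be used. We have $\sigma=O(\tau)$ on $\Dd_{11}$. On $U$, on $\Dd_8$, and on the annulus $R=\{5<|z|<8\}$,
\begin{equation}\label{div}
\sigma G=O(t)\quad\Longrightarrow\quad G=O(t/\tau).
\end{equation}
This follows from Lemma~\ref{L:div}(1) for the disks, and from $|P|\ge1$ for $R$.

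\textbf{The choice of a function.}
Fix $\chi\in C_0^\infty(\Dd_5)$ equal to $1$ on $\Dd_4$. For $u\in\Ran\Pi$ write $F=e^{\Psi}u$, and define an entire function $f$ and a function $\widehat F$ by
\begin{gather*}
e^{-\Psi}f=\mathcal Ju:=P_0\,e^{-\Psi}\big(\pa^qF-\Cc(\chi\,\pa^{q+1}F)\big),\\
\widehat F=f+\Cc(\chi\,\pa^{q+1}F).
\end{gather*}
The operator $\mathcal J$ is a compact perturbation of $(i/2)^qJ$, so it is Fredholm. Let $n_0$ be the sum of the dimensions of its kernel and cokernel. We assume that
\begin{equation}\label{contra}
N(\lambda)+n_0<d
\end{equation}
and derive a contradiction.

Put $M=\deg p+d$. By \eqref{contra}, those $u\in\mathcal E_\lambda$, $u\perp\ker\mathcal J$, for which $f$ is a polynomial of degree less than $M$ form a space of dimension greater than $\deg p$. The function $\widehat F$ is holomorphic for $|z|>5$, and all zeros of $p$ lie there. So we can choose $u\ne0$ in this space for which
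\[
Y=\widehat F/p
\]
is holomorphic for $|z|>5$. It grows no faster than $|z|^{d-1}$, and it is not identically zero since $f\ne0$. Put $F_0=F/p$ in $\Dd_{12}$ and normalize $u$ by
\begin{equation}\label{norm}
\|F_0\|_{L^2(\Dd_7)}+\tau^q\max_{|z|=6}|Y|=1.
\end{equation}

The coefficients of $f$ are Laurent coefficients of $\widehat F=pY$, so they are at most $2^\tau$ in modulus. Hence $\|u\|\le C\|e^{-\Psi}f\|\le e^{CM\ln M}$, while $M\le|\ln\lambda|^{1/3}$. Thus $2^\tau\eta\|u\|$ is smaller than any power of $1/\tau$.

By Proposition~\ref{P:ext} and the second inequality in \eqref{gap}, the functions $\Lc_0F$ and $\pa^qF-\widehat F$ on $\Dd_{11}$, and $\pa^{q+1}F$ on $\Dd_{11}\setminus\overline\Dd_4$, have $L^2$ norms at most $C\eta^2\|u\|$. Each of their Sobolev norms is at most a constant times $\|u\|$. By interpolation, their $C^k$ norms are at most $C_k\eta\|u\|$. Consequently, on the same sets,
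\begin{equation}\label{negl}
p^{-1}\Lc_0F,\qquad \pa^qF_0-Y,\qquad \pa^{q+1}F_0\qquad\text{are negligible.}
\end{equation}

Define $F_{j+1}=E_jF_j$. The operators $E_j$ commute with multiplication by $p$. So \eqref{fact} and \eqref{negl} give, by induction on $j$,
\begin{equation}\label{chain}
F_j=(D_j+\sigma)F_{j+1}+\text{negligible}.
\end{equation}
This holds on $U$ for $j\le q$, and on $1<|z|<11$ for $j<q$. In the latter region $E_j$ is a constant multiple of $\pa$, so $F_q-c_0Y$ is negligible there, with a constant $c_0\ne0$.

\textbf{Smoothness.}
By \eqref{norm} and the maximum principle, $|Y(z)|\le|z/6|^{d-1}\tau^{-q}$ for $|z|\ge6$. Hence $F_q=O(\tau^{-q})$ on $7\le|z|\le10$, and \eqref{chain} gives $F_0=O(1)$ there. Together with \eqref{norm}, this shows that $\|F_0\|_{L^2(\Dd_{10})}\le C^d$.

Write $\|\cdot\|_k$ for the Sobolev norm of order $k$. For $G\in C_0^\infty(\Dd_5)$ we have $(\pd+\sigma)G=(\bar p/p)\,\pd(Gp/\bar p)$. As $|p/\bar p|=1$, Poincar\'e's inequality gives $\|G\|\le C\|(\pd+\sigma)G\|$ with $C$ independent of $p$. Since $\pa$ commutes with $\pd+\sigma$, we may apply this to $\pa^kG$ and obtain
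\begin{equation}\label{carl}
\|G\|_k\le C_k\|\pa^kG\|\le C_k'\|(\pd+\sigma)G\|_k.
\end{equation}
Take $G=\chi\rho_0\pa^{q+1}F_0$. By \eqref{comm} and \eqref{negl},
\[
(\pd+\sigma)G=\sum_{j\le q}\tilde c_j\,\pa^jF_0+\text{negligible},
\]
with fixed $\tilde c_j\in C_0^\infty(\Dd_1)$. Now \eqref{carl}, \eqref{negl} and the interior elliptic estimate for $\pa^{q+1}$ give
\[
\|F_0\|_{k+q+1,\,\Dd_8}\le C_k\big(\|F_0\|_{k+q,\,\Dd_1}+\|F_0\|_{L^2(\Dd_{10})}+1\big).
\]
The first term on the right is absorbed by interpolation. Thus $F_0=O(1)$ on $\Dd_8$. By \eqref{negl},
\[
\sigma\rho_0\pa F_0=w_0F_0-\pd(\rho_0\pa F_0)+\text{negligible}=O(1),
\]
and \eqref{div} shows that
\begin{equation}\label{almost}
\pa F_0=O(\tau^{-1})\quad\text{on }\Dd_8.
\end{equation}

\textbf{The use of the Laplace chain.}
On $U$ and on $R$, the functions $F_j$ in \eqref{chain} are fixed differential expressions in $F_0$, so they are $O(1)$. Rewrite \eqref{chain} as $\sigma F_{j+1}=F_j-D_jF_{j+1}+\text{negligible}$. If $F_j=O(\tau^{-j})$ and $F_{j+1}=O(\tau^{-i})$ with $i\le j$, then \eqref{div} gives $F_{j+1}=O(\tau^{-i-1})$. By induction, $F_j=O(\tau^{-j})$ for all these $j$. Therefore $\sigma^{j+1}F_{j+1}=\sigma^jF_j+O(\tau^{-1})$, and summation gives
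\begin{align}
F_0&=\sigma^{q+1}F_{q+1}+O(\tau^{-1})\quad\text{on }U,\label{inU}\\
F_0&=c_0\sigma^qY+O(\tau^{-1})\quad\text{on }R.\label{inR}
\end{align}

\textbf{Counting zeros.}
Put $Z=(1-\varphi)^qF_0$ and $Z_\infty=c_0(-\tau\,20^{-d-1}P)^qY$. The function $Z_\infty$ is holomorphic for $|z|>5$ and grows no faster than $|z|^{(q+1)d-1}$. Let $\chi_1\in C_0^\infty(\Dd_8)$ equal $1$ on $\Dd_7$, and set $Z_*=\chi_1Z+(1-\chi_1)Z_\infty$. By \eqref{almost} and \eqref{inR}, $\pa Z_*$ is supported in $\Dd_8$ and is $O(\tau^{-1})$. Hence $y=Z_*-\Cc\pa Z_*$ is a polynomial of degree less than $(q+1)d$, and $Z=y+O(\tau^{-1})$ on $\Dd_7$.

The function $\sigma^{q+1}$ vanishes to order $q+1$ at each $z_s$. So \eqref{inU} gives $|y^{(j)}(z_s)|\le C^d/\tau$ for $j\le q$. By Lemma~\ref{L:div}(2), $y=O(\tau^{-1})$. Thus $F_0=O(\tau^{-1})$ on $\Dd_7$, and \eqref{inR} gives $\tau^q|Y|\le C^d/\tau$ for $|z|=6$.

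Now \eqref{norm} implies $1\le C^d/\tau$, with $C$ independent of $\epsilon$. If $\epsilon\ln C<1/4$, this is false for small $\lambda$. Hence \eqref{contra} fails, and $N(\lambda)\ge\lfloor\epsilon\ln|\ln\lambda|\rfloor-n_0$.
\end{proof}

\subsection{Finite clusters}
The hypothesis of Theorem~\ref{T:lower} is also necessary.

\begin{theorem}\label{T:finite}
If $\Omega_q=\varnothing$, then $N(\lambda)$ is bounded.
\end{theorem}

The potentials $W_j$, $j<q$, may have zeros, at which the Laplace transformations are singular. The next lemma, proved in Section~\ref{S:tech}, deals with this.

\begin{lemma}\label{L:wr}
If $\Omega_q=\varnothing$, then $\Omega_{q-1}$ is dense in $\C$. Moreover, there is a nonzero polynomial $\Theta(z)$ such that, for every entire $f$, the function $D_0\cdots D_{q-1}(\Theta f)$ extends to a $C^3$ function on $\C$, whose norm in $C^3(\Dd_2)$ is at most $C\sup_{\Dd_3}|f|$.
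\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Let $\mathcal M$ consist of the functions $v=e^{-\Psi}\Theta f\in\Hc_0$ with $f$ entire. It is closed and has finite codimension. Put $\mathcal Av=(-2i)^qe^{-\Psi}D_0\cdots D_{q-1}(\Theta f)$. By \eqref{outside} and Lemma~\ref{L:wr}, $\mathcal A$ satisfies the conditions of Proposition~\ref{P:upper}. On $\Omega_{q-1}$ we have $w_q=0$, so $\Lc_q(\Theta f)=0$. By \eqref{fact}, $L\mathcal Av=0$ on $\Omega_{q-1}$, and hence everywhere. Proposition~\ref{P:upper} completes the proof.
\end{proof}

We combine the two theorems with Proposition~\ref{P:pure}.

\begin{corollary}
The cluster at the level $2q\Bn$ is infinite if and only if $\Omega_q\ne\varnothing$, and then $N(\lambda)\ge c\ln|\ln\lambda|$ for small $\lambda$. This estimate holds at every level for every nonzero purely electric or purely magnetic perturbation of the Schr\"odinger or Pauli operator. The only exception is the level $0$ of $\Qa Q$.
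\end{corollary}

\subsection{Sharpness of the lower estimate}
We now show that $\ln|\ln\lambda|$ cannot be replaced by any function of faster growth.

\begin{theorem}\label{T:sharp}
Let $q\ge0$, and let $\gamma(\lambda)\to\infty$ as $\lambda\to0$. There are real $b,V\in C_0^\infty(\Dd_5)$, arbitrarily small in any given $C^k$ norm, such that $\Omega_q\ne\varnothing$ and
\[
\liminf_{\lambda\to0}\frac{N(\lambda)}{\gamma(\lambda)\ln|\ln\lambda|}=0.
\]
In particular, the cluster is infinite, but $\liminf N(\lambda)/\Xi(\lambda)=0$ for slowly growing $\gamma$.
\end{theorem}

\begin{proof}
The idea is to use a Laplace chain that terminates in the backward direction. For such a chain the problem depends linearly on a free function $\omega$.

\textbf{An auxiliary chain.}
Let $m>q$ be an integer and let $\omega\in\mathcal X$ be small. Put
\[
s=1+\Bn|z|^2/(2m),\qquad A^\circ=s^{m-1},\qquad A=A^\circ+\omega.
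\]
Set $\hat w_0=\hat\rho_1=A$, $\hat W_0=0$ and $\hat W_1=\Delta\ln A$. Continue by the formulas of Section~\ref{S:op}, marking all objects with a hat. Then $\hat\Lc_1=A\,\pa\,\hat D_0$, and \eqref{fact} holds for $1\le j<m$. The superscript $\circ$ will refer to $\omega=0$. From \eqref{toda} we find
\[
\hat W_j^\circ=\frac{2\Bn}{m}\,j(m-j)s^{-2},\qquad \hat\rho_m^\circ=\mathrm{const}\cdot s^{1-m}.
\]
For small $\omega$, therefore, $\hat W_1,\dots,\hat W_{m-1}$ are positive and $\hat W_m$ is supported in $\overline\Dd_{1/2}$.

If $\omega=t|z|^{2m}$ near the origin, induction gives
\[
\hat W_j-\hat W_j^\circ=t\,a_j|z|^{2(m-j)}+O(|z|^{2(m-j)+2}),\qquad a_j>0,\quad 1\le j\le m.
\]
So the open set of those $\omega$ with $\hat W_m(0)\ne0$ meets every neighbourhood of zero in $\mathcal X$. By Proposition~\ref{P:baire}, it contains arbitrarily small $\omega$ satisfying \eqref{smalln}.

\textbf{The perturbation.}
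With $\chi$ as before, define
\[
\Psi_q=-\tfrac12\chi\ln|\hat\rho_m/\hat\rho_m(0)|+(1-\chi)\Bn|z|^2/4,\qquad W_q=\hat W_m.
\]
If $m$ is large and then $\omega$ is small, $\Psi_q-\Bn|z|^2/4$ and $W_q$ are small in any given $C^k$ norm. We run the recurrence \eqref{toda2} backwards:
\[
W_j=W_{j+1}+2\Delta\Psi_{j+1},\qquad \Psi_j=\Psi_{j+1}+\tfrac12\ln(W_j/4),\qquad j=q-1,\dots,0.
\]
Here $W_j$ is close to $W_j^\circ>0$. Put $b=\Delta\Psi_0-\Bn$ and $V=\Lambda-W_0$. These functions are small and belong to $C_0^\infty(\Dd_5)$, and $\Psi-\Psi_0$ is constant. The chain \eqref{toda} of this perturbation is $W_0,\dots,W_q$, so $0\in\Omega_q$. Let $l=m-q$. In $\Dd_4$ the pair $(\rho_j,w_j)$ equals $(\hat\rho_{l+j},\hat w_{l+j})$ up to a constant factor.

\textbf{Approximate eigenfunctions.}
Let $v=e^{-\Psi}f\in\Hc_0$, and put $\Phi_j=\hat D_j^\circ\cdots\hat D_{m-1}^\circ f$, $\Phi_m=f$. Since $\hat w_m^\circ=0$, \eqref{fact} gives $\hat\Lc_j^\circ\Phi_j=0$ for $1\le j\le m$ and $\hat E_j^\circ\Phi_j=\Phi_{j+1}$ for $1\le j<m$. In particular, $h=\Phi_0$ is entire. Its norm in the Hardy space is at most $C\|v\|$.

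Take $\chi_2\in C_0^\infty(\Dd_3)$ equal to $1$ on $\Dd_2$, and set
\[
\Phi=A^{-1}\big(A^\circ\Phi_1+\chi_2\,\overline\Cc(\omega h)\big),\qquad
F=\hat E_{l-1}\cdots\hat E_1\Phi\quad\text{in }\Dd_4.
\]
In $\Dd_2$ we have $\pd(A\Phi)=A^\circ h+\omega h=Ah$. So $\hat\Lc_1\Phi=0$, and hence $\Lc_0F=0$, in $\Dd_2$. In $\Dd_4\setminus\Dd_1$, the function $F$ equals $\Phi_l=D_0\cdots D_{q-1}f$ plus a fixed differential operator applied to $\chi_2\overline\Cc(\omega h)$. We extend $F$ outside $\Dd_4$ as $D_0\cdots D_{q-1}f$, which solves $\Lc_0F=0$ for $|z|>1$.

It follows that $\Lc_0F$ is supported in $2\le|z|\le3$, where it is bounded by finitely many derivatives of
\[
\overline\Cc(\omega h)(z)=\frac1\pi\sum_{k\ge0}\bar z^{-k-1}\int h(\zeta)\bar\zeta^k\omega(\zeta)\,dx(\zeta).
\]
The integrals here are the Taylor coefficients of $T_\omega h$. So the operator $\mathcal Av=(-2i)^qe^{-\Psi}F$ satisfies $\|L\mathcal Av\|\le C\|T_\omega h\|$. By \eqref{outside} and the Cauchy estimates, Proposition~\ref{P:upper} applies to $\mathcal A$; its proof does not depend on the size of the supports. We obtain $N(\lambda)\le n(\lambda^2;T_\omega)+C$ for small $\lambda$, and \eqref{smalln} finishes the proof.
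\end{proof}

\subsection{Effective potentials of constant sign}
The first hypothesis of our last theorem holds for all sufficiently small $b,V$. We write $\Cp$ for logarithmic capacity.

\begin{theorem}\label{T:asymp}
Suppose that $W_0,\dots,W_{q-1}$ have no zeros and that $\mp W_q\ge0$, $W_q\not\equiv0$. Then $N_\mp(\lambda)$ is bounded, and the eigenvalues $\mu_1\ge\mu_2\ge\dots$ of $\pm L$ in $(0,\Bn]$ satisfy
\[
\frac{\Bn}2(\Cp\Omega_q)^2\le\liminf_{n\to\infty}(n!\,\mu_n)^{1/n}
\le\limsup_{n\to\infty}(n!\,\mu_n)^{1/n}\le\frac{\Bn}2(\Cp\overline\Omega_q)^2.
\]
In particular, $N_\pm(\lambda)\sim\Xi(\lambda)$.
\end{theorem}

\begin{proof}
Call two counting functions equivalent if each is bounded by the other after the change $\lambda\mapsto c\lambda$ and the addition of a constant. Let $Q_j,\Qa_j$ correspond to the potential $-\frac12\ln|\rho_j|$ in place of $\Psi$, and let $L_j=\Qa_jQ_j-W_j$, so that $L_0=L$. For $j<q$ and $X=W_j^{-1/2}\Qa_j$, \eqref{toda2} gives
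\[
W_j^{-1/2}L_jW_j^{-1/2}=XX^*-1,\qquad W_j^{-1/2}L_{j+1}W_j^{-1/2}=X^*X-1.
\]
The right-hand sides have the same eigenvalues near zero.

Next, let $T$ be $L_j$ or $L_{j+1}$, with spectral projection $\Pi_T$ for $[-\Bn,\Bn]$. For small $\mu$, the Schur complement $\Sigma(\mu)$ of $T-\mu W_j$ on $\Ran\Pi_T$ is analytic, with $\Sigma(0)=T\Pi_T$ and $-C\le\Sigma'(\mu)\le-c<0$. The eigenvalues of $W_j^{-1/2}TW_j^{-1/2}$ near zero are the points where an eigenvalue of $\Sigma(\mu)$ crosses zero. Up to a constant, the number of those exceeding $\lambda$ is thus the number of positive eigenvalues of $\Sigma(\lambda)$. As $T\Pi_T-C\lambda\le\Sigma(\lambda)\le T\Pi_T-c\lambda$, it is equivalent to the function $N_+$ of $T$. The negative side is treated in the same way. Hence $L$ and $L_q=\Qa_qQ_q\pm|W_q|$ have equivalent functions $N_+$ and equivalent functions $N_-$.

For $L_q$, the Birman--Schwinger argument of \cite[Proposition 4.1]{RW} (see also \cite{FP}) shows that $N_\mp$ is bounded and that $N_\pm$ is equivalent to the counting function of the Toeplitz operator with symbol $|W_q|$ on $\ker Q_q$. For a constant field $\Bn$ and a continuous compactly supported symbol $v\ge0$, the Toeplitz eigenvalues satisfy the stated inequalities with $\Omega_q$ replaced by $\{v>0\}$; this is proved in \cite{FP}. For every $\epsilon>0$, the weight $|\rho_q|$ lies between constant multiples of $e^{-(1\pm\epsilon)\Bn|z|^2/2}$. The min-max principle and the limit $\epsilon\to0$ give the result.
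\end{proof}

\section{Proofs of technical lemmas}\label{S:tech}

\begin{proof}[Proof of Lemma~\ref{L:bump}]
Let $\xi(y)$ be a radial cut-off function, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. With $\vartheta=y\,\pd_y$, we may choose it in the Gevrey class $|\vartheta^l\xi|\le C^{l+1}l^{2l}$. Put
\[
e_d(y)=\exp i(y^d+\bar y^d),\qquad m_{\alpha\beta}=\int y^\alpha\bar y^\beta\xi\,e_d\,dx.
\]
Fix integers $k$ and $\ell$ with $2k>\nu+3$ and $\ell>4(\nu+3)$. Let $\kappa$ be the density of the $\ell$-th convolution power of the measure $|y|^{2k}\xi e_d\,dx$ on the multiplicative group $\C\setminus\{0\}$. It is supported in $|z|\le3^\ell$, and its moments are $m_{\alpha+k,\beta+k}^\ell$.

\textbf{Smoothness.}
In the coordinates $y=e^{t+i\theta}$ we have $\kappa=|z|^{2k-2}g^{*\ell}$, where $g=e^{2t}\xi(e^t)e_d$ and the convolution is taken on the cylinder. The Fourier transform $\hat g(\zeta,n)$ vanishes unless $n=md$ with $m\in\mathbb Z$. In that case
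\[
\hat g(\zeta,n)=2\pi i^m\int e^{(2-i\zeta)t}\xi(e^t)J_m(2e^{dt})\,dt.
\]
We use the standard bounds for Bessel functions, uniform in $m$:
\[
|J_m|,\ |J_m'|\le1,\qquad |J_m(x)|\le Cx^{-1/3},\qquad |J_m(x)|\le x/|m|\quad(m\ne0).
\]
For $m\ne0$ they give
\[
|\hat g|\le\frac Cd\int_0^\infty|J_m(x)|\frac{dx}x\le\frac Cd|m|^{-1/4}\le C|n|^{-1/4}.
\]
For $|\zeta|\ge1$, split the integral at $2e^{dt}=X:=|\zeta|^{3/4}$ and integrate by parts on the lower part. This gives $|\hat g|\le CX/|\zeta|+CX^{-1/3}\le C|\zeta|^{-1/4}$. Thus $|\hat g|\le C(1+|\zeta|+|n|)^{-1/4}$ uniformly in $d$. By the choice of $\ell$, the derivatives of $g^{*\ell}$ up to order $\nu+1$ are uniformly bounded. By the choice of $k$, $\kappa$ is bounded in $C^{\nu+1}(\C)$. Also, by dominated convergence,
\[
m_{kk}=2\pi\int_0^3t^{2k+1}\xi(t)J_0(2t^d)\,dt\to\frac{\pi}{k+1}\quad\text{as }d\to\infty.
\]

\textbf{Approximate rank.}
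Since $\vartheta e_d=idy^de_d$, integration by parts gives
\begin{equation}\label{rec}
(\alpha+1)m_{\alpha\beta}+id\,m_{\alpha+d,\beta}=-\int y^\alpha\bar y^\beta(\vartheta\xi)e_d\,dx.
\end{equation}
After $j$ more integrations by parts, the right-hand side has the same modulus as
\[
d^{-j}\int y^{\alpha-jd}\bar y^\beta\Big(\prod_{l=1}^j(\vartheta+\alpha+1-ld)\,\vartheta\xi\Big)e_d\,dx.
\]
The integrand is supported in $2\le|y|\le3$, so this is bounded by
\[
C\,3^{\alpha+\beta}j^2\big(2^{-d}(\alpha+1+jd+Cj^2)\big)^j.
\]
Take $j=\lfloor2^{d/3}\rfloor$ and $\alpha,\beta\le K+k$. For large $d$ the bound is at most $C9^Ke^{-j}$.

Let $\alpha,\beta<K$, and let $\alpha'$ be the remainder of $\alpha+k$ modulo $d$. Iterating \eqref{rec}, we find numbers $t_\alpha$, independent of $\beta$, such that
\[
|m_{\alpha+k,\beta+k}-t_\alpha m_{\alpha',\beta+k}|\le e^{CK\ln K-j}.
\]
Since $|m_{\alpha+k,\beta+k}|\le C9^K$, the same bound, with a larger $C$, holds for the difference of the $\ell$-th powers. As $j$ is of order $K^{4/3}$, the bound is at most $e^{-K}$ for large $d$. The matrix $(t_\alpha^\ell m_{\alpha',\beta+k}^\ell)$ has rank at most $d$, because $\alpha'$ takes only $d$ values.

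Finally, put $a=2\cdot3^\ell$ and $\kappa_d(z)=m_{kk}^{-\ell}a^2\kappa(az)$. Its moments are $m_{kk}^{-\ell}a^{-\alpha-\beta}m_{\alpha+k,\beta+k}^\ell$, and they are at most $C2^{-\alpha-\beta}$ in modulus. So its moment matrix is within $C2^{-K}$, in the Hilbert--Schmidt norm, of a matrix of rank at most $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:div}]
We first show that $\|G\|_{C^k(S)}\le C\|(z-a)G\|_{C^{k+1}(S)}$, uniformly in $a\in S$. Let the right-hand norm be $1$, and let $T$ be the Taylor polynomial of $G$ at $a$ of degree $k-1$ in $z,\bar z$ (with $T=0$ if $k=0$). Then $(z-a)T$ is the Taylor polynomial of $(z-a)G$ of degree $k$, so the coefficients of $T$ are bounded. The derivatives of order $j\le k$ of $(z-a)(G-T)$ are at most $C|z-a|^{k+1-j}$. By Leibniz's rule, $G-T$ is bounded in $C^k$.

Now write $G=\sum_sG_s/P'(z_s)$ with $G_s=PG/(z-z_s)$. Each $G_s$ is smooth, and $|P'(z_s)|=dr^{d-1}$. This proves (1).

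For (2), write $y=\sum_{j\le q}y_jP^j$ with $\deg y_j<d$. The derivative $y^{(j)}(z_s)$ equals $j!\,P'(z_s)^jy_j(z_s)$ plus terms involving only $y_0,\dots,y_{j-1}$. Lagrange's formula at the points $z_s$ estimates $y_0,\dots,y_q$ in turn, each time with a loss of at most $C^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:wr}]
We may assume that $q\ge1$. The equation $\pd\beta=v$ has a smooth solution on $\C$ for every smooth $v$. So we can choose smooth functions $\beta_k,v_k$ on $\C$ with
\begin{equation}\label{formal}
\beta_0=1,\quad v_{-1}=0,\qquad v_k=w_0\beta_k-\pa v_{k-1},\qquad \rho_0\,\pd\beta_{k+1}=v_k.
\end{equation}
Let $T_jy=w_j\pd(y/w_j)$. On $\Omega_0$ put $\beta_k'=v_k/w_0$ and $v_k'=T_0v_{k+1}$. Then $\beta_0'=1$, $v_{-1}'=0$, $\rho_1\pd\beta_{k+1}'=v_k'$, and
\[
v_k'=w_0\pd\big(\beta_{k+1}-\pa\beta_k'-\beta_k'\,\pa\ln|w_0|\big)=w_1\beta_k'-\pa v_{k-1}'
\]
by \eqref{toda2}. So the primed functions satisfy \eqref{formal} with $(\rho_1,w_1)$ in place of $(\rho_0,w_0)$. By induction, on $\Omega_{j-1}$,
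\begin{equation}\label{triang}
T_{j-1}\cdots T_0v_k=0\quad(k<j),\qquad T_{j-1}\cdots T_0v_j=w_j.
\end{equation}

Let $\Wr$ denote the Wronskian with respect to $\pd$. The function $\theta=\Wr(v_0,\dots,v_{q-1})$ is smooth on $\C$. By \eqref{triang}, on $\Omega_{q-1}$ we have
\[
\theta=w_0\cdots w_{q-1},\qquad T_{q-1}\cdots T_0\,y=\theta^{-1}\Wr(v_0,\dots,v_{q-1},y).
\]
The operator $D_0\cdots D_{q-1}$ is, up to sign, the transpose of $T_{q-1}\cdots T_0$. So its coefficients are smooth functions on $\C$ divided by $\theta^{q+1}$.

The set $\Omega_{q-1}$ is dense in $\{\theta\ne0\}$. Indeed, a nonempty open set disjoint from $\Omega_{q-1}$ contains a nonempty open subset of some $\Omega_{j-1}$, $j<q$, on which $w_j=0$. There, by \eqref{triang}, a monic operator of order $j$ in $\pd$ annihilates the $j+1$ functions $v_0,\dots,v_j$, and so $\theta=0$.

By \eqref{toda2} and the hypothesis, $\Delta\ln|\theta|=W_q-W_0=-W_0$ on $\Omega_{q-1}$, and hence on $\{\theta\ne0\}$. Choose a smooth $\phi$ with $\Delta\phi=W_0$. The function $\ln|\theta|+\phi$ is harmonic where $\theta\ne0$ and tends to $-\infty$ at the zeros of $\theta$. It is therefore subharmonic on $\C$, and it is finite outside $\Dd_1$. Near a zero $a$ we have $|\theta|\le C|z-a|$, so the Riesz measure has an atom of mass at least $2\pi$ at $a$. Hence $\theta$ has finitely many zeros, and near each of them $|\theta|\ge c|z-a|^{\nu}$ for some $\nu$.

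Thus $\Omega_{q-1}$ is dense in $\C$, and the coefficients of $D_0\cdots D_{q-1}$ and their derivatives have at most power singularities at finitely many points. It remains to take a polynomial $\Theta$ vanishing to sufficiently high order at these points and to use the Cauchy estimates for $f$.
\end{proof}

\end{document}
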